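# A one-level Galerkin proof of existence for convective poro-elastodynamics with damage and fluid flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the existence theorem of Roubíček and Tomassetti for their Eulerian model of the lithosphere. Inverting the two constitutive laws turns the Galerkin scheme into an ordinary differential equation with an exact energy identity, and one passage to the limit gives the solution. The proof covers Lipschitz domains in dimension d ≤ 3, nonconvex stored energies and nonsmooth dissipation. The printed theorem needs corrections, which we list.

## 1. Background and what is new

Let Ω ⊂ ℝ^d, d ≤ 3, be a bounded Lipschitz domain with boundary Γ and normal ν. Put I = (0,T), Q = I×Ω, D_t = ∂_t + v·∇ and e(v) = sym∇v. The unknowns are the velocity v, the elastic and inelastic strains E and Π, the internal variables α ∈ ℝ^ℓ and the water content χ. The model of [RT] is

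$$
\begin{aligned}
&\varrho D_tv+\tfrac\varrho2(\operatorname{div}v)v=\operatorname{div}\big(S+k_{\rm v}e(v)+\Sigma\big)+f, &&\text{(1a)}\\
&D_t(E+\Pi)=e(v)+k_{\rm e}\Delta S, &&\text{(1b)}\\
&D_t\chi=\operatorname{div}(\mathbb M(\alpha,\chi)\nabla\mu), &&\text{(1c)}\\
&\partial\zeta(\alpha,\chi;D_t\Pi,D_t\alpha)\ni\big(k_{\rm p}\Delta\Pi+S,\ k_{\rm a}\Delta\alpha-\partial_\alpha\varphi\big). &&\text{(1d)}
\end{aligned}
$$

Here φ = φ(E,α,χ), S = ∂_Eφ, μ = ∂_χφ, and ∂ζ is the subdifferential in the two rates. We abbreviate

$$
u=(\sqrt{k_{\rm p}}\,\Pi,\sqrt{k_{\rm a}}\,\alpha),\qquad w=(E,\chi),\qquad p=(S,\mu)=\partial_w\varphi(u,w).
$$

The structural stress is

$$
\Sigma=\varphi\,\mathrm{Id}-K(u),\qquad K(u)_{ij}=\partial_iu\cdot\partial_ju-\tfrac12|\nabla u|^2\delta_{ij}.
$$

On Γ we impose v·ν = 0, Navier's condition with drag γ and load g, homogeneous Neumann conditions for S, Π and α, and 𝕄∇μ·ν = h.

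**Previous results.** Existence of weak solutions is Theorem 1 of [RT], and the proof sketched there is the only one I know. It uses implicit time discretisation. Each step is a coupled nonlinear elliptic system of inclusions with an L¹ stress, solved by the Galerkin-based theory of set-valued weakly continuous operators. The proof then needs a convexifying term, discrete transport identities, time interpolants, and a second limit passage through Σ. Remark 7 of [RT] regards a direct Galerkin method as problematic, because material derivatives are not admissible test functions.

The related weak-solution theorems of [EHM] and [Ei] concern quadratic stored energies, without gradients of internal variables or water transport. They do not contain this result.

**What is new.** We never test by a material derivative. We express the rates through the forces and w through p, and we write div Σ as the adjoint of transport. This has four consequences.

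- The approximate problem is one ODE, and there is one limit.
- The energy identity is exact and comes from algebraic cancellation.
- The stress Σ appears only after the limit has been taken.
- The semiconvexity of φ and the differentiability of ζ assumed in [RT] are not needed.

Three short lemmas settle points that the sketch in [RT] does not address. Two concern the Lipschitz boundary. The other identifies the limit in (1d), where the available bounds do not give v·∇u ∈ L²(Q) if d = 3.

**Borrowed ideas.** Discretising the dual variable goes back to Alt and Luckhaus [AL]. The force form of the Korteweg stress is standard for phase-field fluids. The compactness argument is Hopf's. Lemma 2 is a one-dimensional relative of Lipschitz truncation, with the level chosen by pigeonholing as in [DMS].

## 2. The theorem

We write ‖·‖_r for the L^r(Ω) norm, and ‖·‖ and (·,·) for the L² norm and product. A bar denotes the mean over Ω. Put V = {v ∈ H¹ : v·ν = 0}.

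Let H_Δ be the domain of the Neumann Laplacian in L². Let X_n be the span of its first n eigenfunctions, used componentwise, and P_n the L²-projection onto X_n.

Define Bu = (Π,0) and 𝔻∇p = (k_e∇S, 𝕄∇μ). We regard ζ as a function ζ(u,w;R) of the rescaled rate R = D_tu. Then (1d) reads

$$
Z:=\Delta u-\partial_u\varphi+B^{\mathsf T}p\ \in\ \partial\zeta(u,w;R).\tag{2}
$$

The following hypotheses are implied by those printed in [RT].

- **(H1)** φ is C² and bounded below, and |∂φ| ≤ C(1+|E|^{3/2}+|α|³+|χ|³). Moreover ∂²_{ww}φ ≥ ε Id, and ∂²_{Eα}φ and ∂²_{Eχ}φ are bounded.
- **(H2)** ζ is continuous, convex in R, and ε|R|² ≤ ζ ≤ C(1+|R|²). The matrix 𝕄 is continuous, bounded and uniformly positive definite. The constants ε, ϱ, γ, k_v, k_e, k_p, k_a are positive.
- **(H3)** v₀, χ₀ ∈ L², u₀ ∈ H¹, f ∈ L¹(I;L²) and g ∈ L²(I×Γ).

The a priori estimates of [RT] also need conditions that are not printed there. We state them as follows.

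- **(T1)** E₀ ∈ L² and φ(E₀,α₀,χ₀) ∈ L¹.
- **(T2)** h ∈ L²(I;H^{-1/2}(Γ)).
- **(T3)** ∂²_{αχ}φ is bounded.
- **(T4)** Either ⟨h(t),1⟩ = 0 for a.e. t, or |∂_χφ| ≤ C(1+|φ|+|α|).

**Theorem.** *Assume (H1)–(H3) and (T1)–(T4). There exist*

$$
\begin{gathered}
v\in C_{\rm w}(\bar I;L^2)\cap L^2(I;V),\qquad w\in C_{\rm w}(\bar I;L^2)\cap L^2(I;H^1),\\
u\in C_{\rm w}(\bar I;H^1)\cap W^{1,4/3}(I;L^2)\cap L^2(I;H_\Delta),
\end{gathered}
$$

*taking the initial values, with p ∈ L²(I;H¹) and ∂_αφ, D_tu ∈ L²(Q), such that the following hold.*

*(a) For Lipschitz ṽ with ṽ·ν = 0 and ṽ(T) = 0,*

$$
\int_Q\Big[\varrho\big(v\cdot\nabla v+\tfrac12(\operatorname{div}v)v\big)\cdot\tilde v+(S+k_{\rm v}e(v)+\Sigma):e(\tilde v)-\varrho v\cdot\partial_t\tilde v-f\cdot\tilde v\Big]
=\varrho(v_0,\tilde v(0))+\int_I(g-\gamma v,\tilde v)_\Gamma .
$$

*(b) For Ẽ ∈ H¹(Q) with Ẽ(T) = 0,*

$$
\int_Q\Big[\big(v\cdot\nabla(E+\Pi)-e(v)\big):\tilde E+k_{\rm e}\nabla S\cdot\nabla\tilde E-(E+\Pi):\partial_t\tilde E\Big]=(E_0+\Pi_0,\tilde E(0)).
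$$

*(c) For z ∈ C¹(Q̄) with z(T) = 0,*

$$
\int_Q\Big[(\mathbb M\nabla\mu-\chi v)\cdot\nabla z-\chi\partial_tz-(\operatorname{div}v)\chi z\Big]=(\chi_0,z(0))+\int_I\langle h,z\rangle .
$$

*(d) The inclusion (2) holds a.e. in Q with R = D_tu. Moreover, for all R̃ ∈ L²(I;H¹),*

$$
\int_Q\Big[\zeta(u,w;\tilde R)-\zeta(u,w;R)+(\partial_u\varphi-B^{\mathsf T}p)\cdot(\tilde R-R)+\nabla u\cdot\nabla\tilde R\Big]+\int_Q\Delta u\cdot(v\cdot\nabla u)
\ge\tfrac12\|\nabla u(T)\|^2-\tfrac12\|\nabla u_0\|^2.\tag{3}
$$

*The last integral is a Lebesgue integral if d ≤ 2. If d = 3 it means lim_j ∫_Q P_jΔu·(v·∇u), and this limit exists.*

*Without (T4), the same conclusions hold on a possibly shorter time interval.*

In particular ΔΠ, Δα and ∇χ belong to L²(Q), as asserted in [RT].

### Differences from the printed statement

1. **Misprints.** The stress printed in [RT] is −Σ, but the energy cancellation used there requires Σ. Its Definition 1 omits the terms e(v) and γv of the model. We restore them.

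2. **Meaning of the integrals.** For ṽ ∈ H¹(Q), the product Σ:e(ṽ) need not be integrable. We use Lipschitz ṽ, as the L¹ convergence of the stress in [RT] also requires. For d = 3, neither set of estimates makes Δu·(v·∇u) integrable. Our reading of (3) agrees with the Lebesgue integral whenever ‖Δu‖‖v·∇u‖ ∈ L¹(I). In all cases we prove the pointwise inclusion that (3) is meant to express.

3. **Data.** The printed theorem is false if either (T1) or (T2) is omitted; see Section 5. Condition (T2) follows from the printed h ∈ L²(I;L^{6/5}(Γ)) if d ≤ 2, and from h ∈ L²(I;L^{4/3}(Γ)) if d = 3.

4. **The energy.** Condition (T3) is used in Step 3 of [RT] to bound ∇E and ∇χ. Condition (T4) controls the mean of μ in the term ∫_Γ hμ, which the Gronwall argument of [RT] does not estimate. Both hold for the Biot energy of [RT, Remark 4]. Given (T3), condition (T4) is automatic when ∂_χφ(0,0,·) grows like a power (Section 5). I do not know whether these two conditions can be removed.

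## 3. Three lemmas

Besides textbook facts, we use two published results.

**(N)** *The Neumann problem* ([FMM], [Ge]). There is q ∈ (3,6), with q > 4 if d ≤ 2, with the following property. If F ∈ L² and z ∈ H¹ satisfy (∇z,∇ψ) = (F,∇ψ) for all ψ ∈ H¹, then ‖∇z‖_{q'} ≤ C‖F‖_{q'}. This is trivial for d = 1.

**(L)** *Lower semicontinuity* [Io]. Let Ψ(s,R) ≥ 0 be continuous, and convex in R. If s_n → s in measure and R_n ⇀ R in L¹(Q), then ∫_QΨ(s,R) ≤ liminf ∫_QΨ(s_n,R_n).

Result (N) is used only in Lemma 1. On smooth or convex domains that lemma is just H² regularity and interpolation.

**Lemma 1.** *For u ∈ H_Δ, 2 ≤ r ≤ q and σ = d/2 − d/r < 1,*

$$\|\nabla u\|_r\le C\|\nabla u\|^{1-\sigma}\|\Delta u\|^{\sigma}.$$

*Proof.* By Hölder's inequality we may take r = q. Given F ∈ L², take z as in (N) with mean zero. Extend it to W^{1,q'}(ℝ^d), and let z_s be its mollification at scale s.

Young's convolution inequality gives ‖∇z_s‖ + ‖∂_s z_s‖ ≤ Cs^{-σ}‖F‖_{q'}. Integrating in s gives ‖z−z_s‖ ≤ Cs^{1-σ}‖F‖_{q'}. Hence

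$$
(\nabla u,F)=(\nabla u,\nabla z_s)-(\Delta u,z-z_s)\le C\big(s^{-\sigma}\|\nabla u\|+s^{1-\sigma}\|\Delta u\|\big)\|F\|_{q'}.
$$

For nonconstant u, choose s = ‖∇u‖/‖Δu‖. ∎

**Lemma 2.** *Let z_n : [0,T] → X_n be absolutely continuous, with z_n(0) = 0 and z_n′ = P_n(r_n − c_n). Suppose that a_n := Δz_n and r_n are bounded in L²(Q), and that c_n → 0 in L¹(I;L²). Then there are closed sets J_n ⊂ [0,T] with*

$$|I\setminus J_n|\to0,\qquad \limsup_n\int_{J_n}(a_n,r_n)\,dt\le0 .$$

*Proof.* Drop the index n and fix λ > 0. The set J = {t : ‖a(t)‖ ≤ λ} is closed and contains 0. Put t* = max J and ψ = ½‖∇z‖², so that ψ′ = −(a, r−c).

For each component (s,t) of [0,t*]∖J we have t ∈ J, so convexity gives

$$\psi(t)-\psi(s)\le-(a(t),z(t)-z(s))\le\lambda\int_s^t\|r-c\|.$$

Summing, 0 ≤ ψ(t*) ≤ −∫_J (a,r−c) + λ∫_{I∖J}‖r−c‖. Therefore

$$
\int_J(a,r)\le\lambda\int_I\|c\|+\lambda N(\lambda),\qquad N(\lambda):=\int_{\{\|a\|>\lambda\}}\|r\|\,dt .
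$$

By Fubini's theorem, ∫₀^∞ N(λ)dλ = ∫_I‖a‖‖r‖ ≤ C. So for every Λ > 1 there is λ ∈ [Λ,Λ²] with λN(λ) ≤ C/log Λ.

Use this λ with Λ = Λ_n → ∞ so slowly that Λ_n²∫_I‖c_n‖ → 0. Chebyshev's inequality gives |I∖J_n| ≤ CΛ_n^{-2}. ∎

The last lemma is the classical inner-variation identity, proved without H² regularity.

**Lemma 3.** *If u ∈ H_Δ and z ∈ V is Lipschitz, then (Δu, z·∇u) = −∫_Ω K(u):∇z.*

*Proof.* Extend z to a bounded Lipschitz field on ℝ^d, with bi-Lipschitz flow Φ_s.

We first check that Φ_s(Ω) = Ω. Locally Γ = {F = 0}, where F(x) = x_d − β(x′) and β is Lipschitz. The gradient ∇F does not depend on x_d, and z·∇F = 0 a.e. on Γ. Hence |z·∇F| ≤ C|F| a.e. The theorems of Fubini and Gronwall give |F(Φ_s x)| ≤ e^{C|s|}|F(x)| for small |s| and a.e. nearby x, hence for all such x by continuity. So Γ is invariant, and therefore so is Ω.

Write ∇Φ_s = Id + sY_s. As s → 0, Y_s is bounded in L^∞ and tends weakly* to ∇z, because (Φ_s − id)/s → z uniformly. Put u_s = u∘Φ_{-s}. A change of variables gives

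$$\tfrac12\|\nabla u_s\|^2-\tfrac12\|\nabla u\|^2=-s\int_\Omega K(u):\nabla z+o(s).$$

Also u_s − u = −∫₀^s (z·∇u)∘Φ_{-τ} dτ = −s z·∇u + o(s) in L². By convexity, the left-hand side of the display is at least

$$-(\Delta u,u_s-u)=s(\Delta u,z\cdot\nabla u)+o(s).$$

Let s → 0 from both sides. ∎

## 4. Proof of the theorem

### Step 0. Inverting the constitutive laws

Adding a constant to φ does not change the statement, so assume φ ≥ 0.

By uniform convexity, p = ∂_wφ(u,w) has a unique solution w = W(u,p). The map W is C¹, the matrix ∂_pW = (∂²_{ww}φ)^{-1} is positive definite, and ∂_uW = −∂_pW ∂²_{wu}φ. Both derivatives are bounded by (H1) and (T3). Thus **W is Lipschitz**.

Since W(u,0) minimises φ(u,·), we have φ ≥ (ε/2)|w − W(u,0)|². Together with the growth bound and the bounded mixed derivatives, this gives

$$
\begin{aligned}
|w|&\le C(1+|u|+\varphi^{1/2}),& |p|^{2/3}&\le C(1+|u|^2+|w|^2),\\
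|\partial_u\varphi|&\le C(1+|u|^3+|w|),\quad& |\partial_E\varphi|&\le C(1+|u|+|w|^{3/2}).
\end{aligned}\tag{4}
$$

Let R = G_n(u,w,Z) minimise ζ(u,w;R) + |R|²/(2n) − Z·R. The minimiser is unique and locally bounded, so G_n is continuous. With constants independent of n,

$$
Z-R/n\in\partial\zeta(u,w;R),\qquad Z\cdot R\ge\varepsilon|R|^2-C,\qquad |Z|\le C(1+|R|).\tag{5}
$$

The second relation follows by comparison with R = 0. The third holds because subgradients of a convex function of quadratic growth grow at most linearly.

### Step 1. The ODE

Choose increasing finite-dimensional spaces V_n ⊂ V with dense union. The space X_n contains the constants, and X_n ⊂ W^{1,q} ⊂ L^∞ by Lemma 1.

We seek v(t) ∈ V_n and u(t), p(t) ∈ X_n. Set

$$
w=W(u,p),\qquad A=P_n\partial_u\varphi(u,w)-\Delta u,\qquad Z=B^{\mathsf T}p-A,\qquad R=G_n(u,w,Z).
$$

For all ṽ ∈ V_n and p̃ = (S̃,μ̃) ∈ X_n we require

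$$
\begin{aligned}
u'&=P_n(R-v\cdot\nabla u),&&\text{(6a)}\\
(w',\tilde p)&=(e(v),\tilde S)-(BR+v\cdot\nabla w,\tilde p)-(\mathbb D\nabla p,\nabla\tilde p)+\langle h,\tilde\mu\rangle,&&\text{(6b)}\\
\varrho(v',\tilde v)&=(A,\tilde v\cdot\nabla u)+(p,\tilde v\cdot\nabla w)-(S+k_{\rm v}e(v),e(\tilde v))\\
&\quad-\varrho\big(v\cdot\nabla v+\tfrac12(\operatorname{div}v)v,\tilde v\big)+(f,\tilde v)+(g-\gamma v,\tilde v)_\Gamma.&&\text{(6c)}
\end{aligned}
$$

Here w′ = ∂_uW u′ + ∂_pW p′, and the form (∂_pW ·,·) is positive definite on X_n. So (6) can be solved for (u′,p′,v′). The resulting right-hand side is continuous in the state and has an integrable majorant on bounded sets. Carathéodory's theorem gives a local solution for any initial value.

Let u(0) = P_nu₀, and let v(0) be the L²-projection of v₀ onto V_n. Let p(0) minimise

$$\int_\Omega\big[\varphi^*(u(0),p)-p\cdot w_0\big]$$

over X_n, where φ* is the Legendre transform in w. A minimiser exists because φ* is superlinear in p, uniformly for bounded u. Since ∂_pφ* = W, it satisfies P_nw(0) = P_nw₀. Convexity, (4) and (T1) now give

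$$
\int_\Omega\varphi(u(0),w(0))\le\int_\Omega\varphi(u(0),w_0)+(p(0),w(0)-w_0)=\int_\Omega\varphi(P_nu_0,w_0)\le C .
$$

### Step 2. The energy estimate

Let 𝓔 = (ϱ/2)‖v‖² + ½‖∇u‖² + ∫_Ωφ(u,w). Since u′ ∈ X_n,

$$\mathcal E'=(A,u')+(p,w')+\varrho(v,v').$$

Test (6a), (6b) and (6c) by A, p and v. The inertial term is a multiple of ∫div(|v|²v) = 0. The terms (A,v·∇u), (p,v·∇w) and (S,e(v)) each occur twice, with opposite signs. Hence

$$
\mathcal E'+k_{\rm v}\|e(v)\|^2+\gamma\|v\|_\Gamma^2+(Z,R)+(\mathbb D\nabla p,\nabla p)=(f,v)+(g,v)_\Gamma+\langle h,\mu\rangle.\tag{7}
$$

Put y = 1 + 𝓔 + |ū|. Testing (6a) by constants gives |ū′| ≤ C(‖R‖ + 𝓔). By (4) and Poincaré's inequality,

$$
\|u\|_{H^1}+\|w\|\le Cy,\qquad\int_\Omega|p|^{2/3}\le Cy^2,\qquad|\bar p|\le C(y^3+\|\nabla p\|).\tag{8}
$$

For the last bound, integrate |p̄|^{2/3} ≤ |p|^{2/3} + |p − p̄|^{2/3}.

Write ‖h‖_* for the H^{-1/2}(Γ) norm. By (T4),

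$$\langle h,\mu\rangle=\langle h,\mu-\bar\mu\rangle+\bar\mu\langle h,1\rangle\le C\|h\|_*(\|\nabla p\|+y).$$

So (7), (5) and Young's inequality yield

$$
y'+c\big(\|e(v)\|^2+\|R\|^2+\|\nabla p\|^2\big)\le C\big(1+\|f\|+\|g\|_\Gamma^2+\|h\|_*^2\big)\,y .
$$

Gronwall's lemma bounds y independently of n. By (8), the state (v,u,p) stays bounded in its finite-dimensional space, so the solution exists on [0,T].

Without (T4), the last bound in (8) gives the same inequality with y³ on the right. This bounds y on an interval independent of n. Condition (T4) is not used again.

We now restore the index n. The following sequences are bounded:

$$
\begin{aligned}
&v_n,\ w_n,\ u_n,\ \nabla u_n&&\text{in }L^\infty(I;L^2),\\
&v_n,\ p_n,\ w_n&&\text{in }L^2(I;H^1),\\
&R_n,\ Z_n,\ A_n,\ \Delta u_n&&\text{in }L^2(Q),\\
&v_n,\ w_n,\ \nabla u_n&&\text{in }L^4(I;L^3).
\end{aligned}\tag{9}
$$

The second line uses Korn's inequality, (8) and the Lipschitz continuity of W. The third uses (5) and (4). The fourth follows by interpolation and Lemma 1.

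### Step 3. The limit

In (6c), integrate one term by parts:

$$(p,\tilde v\cdot\nabla w)=-(w,\ \tilde v\cdot\nabla p+p\operatorname{div}\tilde v).$$

Fix H¹ test functions. Every transport or force term in (6) now pairs one of v_n, w_n, ∇u_n with a factor bounded in L²(I;L^{3/2}). That factor depends linearly on a quantity in (9). By the last line of (9), all these terms are bounded in L^{4/3}(I).

Hence (v_n,ṽ), (u_n,ũ) and (w_n,p̃) are equicontinuous in time for fixed Galerkin test functions. By the Arzelà–Ascoli theorem, a subsequence of (v_n,u_n,w_n) converges in C_w(Ī;L²). The limit (v,u,w) has initial value (v₀,u₀,w₀), and u ∈ C_w(Ī;H¹). We may assume that all sequences in (9) converge weakly or weakly*.

Ehrling's inequality ‖z‖ ≤ δ‖z‖_{H¹} + C_δ‖z‖_{(H¹)^*} shows that (v_n,u_n,w_n) converges strongly in L²(Q). We may assume that it converges a.e. too. Then p = ∂_wφ(u,w), and 𝔻(u_n,w_n)∇p_n ⇀ 𝔻(u,w)∇p.

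Next, ‖∇(u_n−u)‖² ≤ ‖u_n−u‖‖Δ(u_n−u)‖. So Lemma 1 and interpolation give

$$
\nabla u_n\to\nabla u\ \text{ in }L^2(I;L^q),\qquad (v_n,w_n)\to(v,w)\ \text{ in }L^2(I;L^r)\ \text{ for all }r<6.\tag{10}
$$

Since q > 3, it follows that

$$c_n:=v_n\cdot\nabla u_n-v\cdot\nabla u\to0\quad\text{in }L^1(I;L^2).\tag{11}$$

By (9) and (10), u_n → u in L⁶(Q) and w_n → w in L³(Q). The growth bounds (4) then give

$$S_n\to S,\qquad P_n\partial_u\varphi(u_n,w_n)\to\partial_u\varphi(u,w)\qquad\text{in }L^2(Q).\tag{12}$$

Thus A_n ⇀ A := ∂_uφ − Δu and Z_n ⇀ Z, with Z as in (2).

In each pairing described above, the first factor converges strongly in L²(I;L³) and the second weakly in L²(I;L^{3/2}). We can therefore pass to the limit in (6), integrated over (0,t). By density, (6b) holds in L¹(I;(H¹)^*) and (6c) holds in L¹(I;V^*).

Equation (6a) becomes ∂_tu = R − v·∇u. Since ‖v·∇u‖ ≤ ‖v‖₆‖∇u‖₃ ∈ L^{4/3}(I), we have u ∈ W^{1,4/3}(I;L²).

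### Step 4. The flow rule

Apply Lemma 2 to z_n = u_n − P_nu, r_n = R_n − R and the c_n of (11). Let θ_n be the indicator function of J_n, so that θ_n → 1 boundedly in measure.

Put ξ_n = Z_n − R_n/n. The term Bᵀp involves only S. So (12) and P_nΔu → Δu show that ξ_n − Z − a_n → 0 in L²(Q). Hence

$$\limsup_n\int_Q\theta_n(\xi_n-Z)\cdot r_n\le0.\tag{13}$$

Let R̃ ∈ L²(Q). By (5), ξ_n ∈ ∂ζ(u_n,w_n;R_n), so

$$
\int_Q\theta_n\zeta(u_n,w_n;\tilde R)\ge\int_Q\theta_n\Big[\zeta(u_n,w_n;R_n)+\xi_n\cdot(\tilde R-R)-Z\cdot r_n-(\xi_n-Z)\cdot r_n\Big].
$$

The left side converges by dominated convergence. For the four terms on the right use, in order, (L) with s_n = (θ_n,u_n,w_n), then ξ_n ⇀ Z, then r_n ⇀ 0, and finally (13). We obtain

$$\int_Q\big[\zeta(u,w;\tilde R)-\zeta(u,w;R)-Z\cdot(\tilde R-R)\big]\ge0.\tag{14}$$

Take R̃ equal to a rational constant on an arbitrary measurable set and equal to R elsewhere. This proves (2) a.e.

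### Step 5. The stated form of the equations

For a.e. t we have (u,w)(t) ∈ H¹ ⊂ L⁶. Since ∂φ has at most cubic growth, φ(u,w) ∈ W^{1,1}(Ω) and the chain rule holds. For Lipschitz ṽ ∈ V, Lemma 3 gives

$$
(A,\tilde v\cdot\nabla u)+(p,\tilde v\cdot\nabla w)=\int_\Omega\big[\tilde v\cdot\nabla(\varphi(u,w))+K(u):\nabla\tilde v\big]=-\int_\Omega\Sigma:e(\tilde v).
$$

Integrate the limit equations (6b) and (6c) by parts in time, and use BR = (D_tΠ,0). Mollifying the test function in time justifies this for Lipschitz test functions. We obtain (a), (c), and (b) for Lipschitz Ẽ. Identity (b) extends to Ẽ ∈ H¹(Q) by density, since H¹(Q) ⊂ C(Ī;L³) and v·∇(E+Π) ∈ L¹(I;L^{3/2}).

It remains to prove (3). The finite-dimensional chain rule and v·∇u = R − ∂_tu give

$$
\int_QP_j\Delta u\cdot(v\cdot\nabla u)=\int_QP_j\Delta u\cdot R+\tfrac12\|\nabla P_ju(T)\|^2-\tfrac12\|\nabla P_ju_0\|^2 .
$$

As j → ∞, the right side tends to ∫_QΔu·R + ½‖∇u(T)‖² − ½‖∇u₀‖². Substituting this into (14), and using −(Δu,R̃) = (∇u,∇R̃), gives (3).

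If d ≤ 2, Lemma 1 and interpolation give

$$\|v\cdot\nabla u\|\le\|v\|_4\|\nabla u\|_4\le C\big(\|v\|_{H^1}\|\Delta u\|\big)^{d/4}\in L^2(I).$$

So in this case the limit is the Lebesgue integral. The theorem is proved. ∎

## 5. On the added hypotheses

This section is not used in the proof. For the two counterexamples let d = 3. Any solution in the class asserted by [RT] satisfies, for z ∈ C¹(Ω̄) and all t,

$$(\chi(t)-\chi_0,z)=\int_0^t\big[\langle h,z\rangle-(\mathbb M\nabla\mu,\nabla z)-(v\cdot\nabla\chi,z)\big],\tag{15}$$

with v·∇χ ∈ L¹(I;L^{3/2}) ∩ L²(I;L¹).

**(T2) cannot be omitted.** If h does not depend on time, (15) forces |⟨h,z⟩| ≤ C‖z‖_{H¹}. Take x₀ ∈ Γ and h = |x−x₀|^{-8/5}, which lies in L^{6/5}(Γ). A bump z of height 1 and radius δ at x₀ has ⟨h,z⟩ ≥ cδ^{2/5} but ‖z‖_{H¹} ≤ Cδ^{1/2}. So no solution exists.

**Finite initial energy cannot be omitted.** Take h = 0, E₀ = 0 and φ = |E|² + χ² + |χ|³, so that χ² ≤ |μ|. Take x₀ ∈ Ω and χ₀ = |x−x₀|^{-4/3} ∈ L².

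Let z ≥ 0 be a bump of integral 1 and radius δ at x₀. Since μ ∈ L²(I;L⁶), there is t ≤ δ⁴ with ‖μ(t)‖₆ ≤ Cδ^{-2}. The right side of (15) is O(t^{1/2}δ^{-3}) = O(δ^{-1}). By Jensen's inequality,

$$(\chi(t),z)^2\le\|\mu(t)\|_6\|z\|_{6/5}\le C\delta^{-5/2}.$$

Thus (χ₀,z) = O(δ^{-5/4}), which contradicts (χ₀,z) ≥ cδ^{-4/3}.

**(T4) excludes only erratic growth.** Assume (H1), (T3) and φ ≥ 0. Put b(s) = ∂_χφ(0,0,s), and suppose |b(s±1)| ≤ C(1+|b(s)|), as holds for any power growth. Convexity gives

$$\pm\partial_\chi\varphi(E,\alpha,\chi\mp1)\le\varphi(E,\alpha,\chi).$$

Also ∂_χφ(E,α,s) = b(s) + O(|E|+|α|), and b(s) has the sign of s for large |s|. Hence |∂_χφ| ≤ C(1+φ+|E|+|α|). The first bound in (4) then gives (T4).
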